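\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\co}{\mathfrak{co}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Lie--Hamilton systems of mechanical type:}
\vskip 0.25cm
\centerline{\Large\bf structure, classification in every dimension and applications}
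\vskip 0.8cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which mechanical systems with Hamiltonian $\frac12|p|^2+V(t,q)$, on a Riemannian manifold of any dimension, admit a superposition rule. We assume only that the manifold is a Euclidean domain or that a weak completeness condition holds. Every such system is locally built from a linear system, an autonomous system and a system governed by a Euclidean Jordan algebra. The Levi factor of its Lie--Hamilton algebra is a sum of copies of $\mathfrak{sp}(2r,\R)$, $\mathfrak{su}(r,r)$, $\mathfrak{so}^*(4r)$, $\mathfrak{so}(m,2)$ and $\mathfrak e_{7(-25)}$, and each of these occurs. We give the complete local list of the transitive systems: they are products of linear systems and of Milne--Pinney systems on symmetric cones and their boundary strata. As applications, we find all potentials, singular ones included, whose Newton equations in $\R^n$ have a superposition rule, and we show that only autonomous systems have one on Einstein manifolds of non-zero scalar curvature.
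\end{abstract}

\noindent{\bf MSC:} 34A26 (Primary), 17C37, 37J37, 70G65 (Secondary)

\section{Introduction}

A non-autonomous system of differential equations has a superposition rule when its general solution is a fixed function of finitely many particular solutions and some constants. By the Lie--Scheffers theorem, this happens when the vector fields defining the system at different times generate a finite-dimensional Lie algebra \cite{CL}. One then speaks of a {\it Lie system}, and of a {\it Lie--Hamilton system} if these vector fields are Hamiltonian \cite{CLS}.

Much of the interest in these systems comes from mechanics. The standard examples are linear and quadratic potentials with $t$-dependent coefficients, the Milne--Pinney equation and its relatives in conformal mechanics \cite{CR,CLR,AFF}. They were found one at a time. Other basic models, such as $t$-dependent curved oscillators and Kepler--Coulomb systems, have been treated by enlarging the notion of Lie--Hamilton system \cite{CHL}. This raises the question of which mechanical systems have a superposition rule at all.

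On the plane, that is, for one degree of freedom, Lie--Hamilton systems were classified by Ballesteros, Blasco, Herranz, de Lucas and Sard\'on \cite{BBHLS}. They relied on the list of all finite-dimensional Lie algebras of planar vector fields. There is no such list in high dimension, and work there has concentrated on constructing examples; see \cite{CCH} and its introduction.

In this paper we answer the question for {\it natural} systems, those with a fixed kinetic energy and a $t$-dependent potential, with any number of degrees of freedom. The metric and the potential are arbitrary smooth data, subject to one of the mild conditions of Definition \ref{tame}. Example \ref{wild} shows that some condition is needed. Theorem \ref{main} gives the structure of the Lie--Hamilton algebra and a local normal form. Theorem \ref{class} lists the transitive systems, which appear in Table \ref{t2}. Besides linear systems there are four infinite series and one exceptional family, with $17$, $26$ or $27$ degrees of freedom.

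The proof uses no classification of Lie algebras of vector fields. We show that the functions of position in the Lie--Hamilton algebra are quadratic along geodesics. This makes them into a Jordan algebra under the product $\frac12g(\nabla\varphi,\nabla\psi)$, and positivity of the metric makes its semisimple part Euclidean. The list then comes from the classification of Jordan, von Neumann and Wigner.

Several ingredients are due to others. The closure of the space of functions under $\varphi\mapsto|\nabla\varphi|^2$ was exploited by Ocone \cite{Oc} for Lie algebras of differential operators in filtering theory. In that setting, Tam, Wong and Yau \cite{TWY} studied smooth potentials on $\R^n$, and Kang, Salmon and Yau \cite{KSY} excluded closed manifolds. The passage from Jordan algebras to Lie algebras is that of Tits, Kantor and Koecher \cite{Ko}. The models in Table \ref{t2} are not new as Hamiltonian spaces. For $\gamma=0$ they are the realisations used by Meng \cite{Me} in his generalised Kepler problems, and for $\gamma>0$ they are the classical tube domains \cite{FK}. Our contribution is the converse: no other systems occur.

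The paper is arranged as follows. Section 2 fixes the definitions and Section 3 recalls what we need about Jordan algebras. Section 4 studies the admissible potentials, and Section 5 determines the Lie--Hamilton algebras. The transitive systems are classified in Section 6. Sections 7 and 8 apply the results to Newton equations and to curved spaces. Section 9 discusses what remains open.

\section{Preliminaries}

All objects are real and smooth, and $(Q,g)$ is a connected Riemannian manifold of dimension $n$. On $T^*Q$ we use the bracket $\{f,h\}=\partial_pf\cdot\partial_qh-\partial_qf\cdot\partial_ph$, so that $\ad_H=\{H,\cdot\}$ is the derivative along the flow of $H$. The kinetic energy is $T=\frac12|p|^2$. For $\varphi,\psi\in C^\infty(Q)$ put
$$
P_\varphi=\ad_T\varphi=\langle p,\nabla\varphi\rangle,\qquad
K_\varphi=\ad_T^2\varphi=\Hess\varphi(p,p),\qquad
\varphi\circ\psi=\tfrac12g(\nabla\varphi,\nabla\psi).
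$$
Then $\{P_\varphi,\psi\}=2\varphi\circ\psi$. Powers of functions on $Q$ refer to the product $\circ$ unless we say otherwise. The {\it degree} of a function on $T^*Q$ is its degree as a polynomial in $p$.

\begin{definition}
A {\it natural system} is the Hamiltonian system of $H_t=T+V_t$, where $V_t\in C^\infty(Q)$. Its {\it Lie--Hamilton algebra} $\cH$ is the Lie algebra generated by all the $H_t$ and the constants. The system is {\it transitive} if the Hamiltonian vector fields of $\cH$ span the tangent spaces of $T^*Q$ on a dense set.
\end{definition}

Only constants have zero Hamiltonian vector field. Hence a natural system is a Lie system, and then a Lie--Hamilton system, exactly when $\dim\cH<\infty$.

\begin{definition}\label{tame}
A natural system is {\it tame} if at least one of the following holds.
\begin{enumerate}
\item[(T1)] $Q$ is an open subset of Euclidean space.
\item[(T2)] For a dense set of initial conditions, geodesics are defined for all times.
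\item[(T3)] For some $t_0$, the potential $V_{t_0}$ is bounded below and, for a dense set of initial conditions, the trajectories of $H_{t_0}$ are defined for all times.
\end{enumerate}
\end{definition}

Conditions (T1) and (T2) impose nothing on the potential, and (T2) allows point singularities on a complete manifold of dimension at least two. Condition (T3) covers incomplete manifolds with a repulsive boundary.

Fix $t_0$, chosen as in (T3) if that condition is used, and write $H=H_{t_0}=T+V$. Let
$$F=\cH\cap C^\infty(Q).$$
This space contains the constants and all differences $V_t-V$, so $H$ and $F$ generate $\cH$. Since $\{H,\varphi\}=P_\varphi$, it is closed under $\circ$.

\section{Euclidean Jordan algebras}

We collect standard facts from \cite{FK,Ja,Ko}. A Jordan algebra is a commutative algebra whose multiplication operators satisfy $[L_a,L_{a^2}]=0$. It is power associative. All Jordan algebras below are real and finite-dimensional.

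A Jordan algebra has a largest ideal of nilpotent elements, its radical. By the Wedderburn principal theorem \cite{Pe}, the radical has a complementary semisimple subalgebra, which has a unit. For an idempotent $R$, the operator $2L_R$ is diagonalisable with eigenvalues in $\{0,1,2\}$.

A unital Jordan algebra $J$ is {\it Euclidean} if $\sum a_i^2=0$ implies that all $a_i$ vanish. It is then a direct sum of simple ideals from Table \ref{t1}. The form $\langle a,b\rangle=\tr(a\circ b)$ is an inner product for which every $L_a$ is symmetric. On a simple ideal, every inner product with this property is a multiple of it. The cone of squares is self-dual, and we write $x\ge0$ for its elements.

The Tits--Kantor--Koecher algebra of $J$ is
$$\co(J)=J\oplus\bigl(L_J+[L_J,L_J]\bigr)\oplus J.$$
It is semisimple, and its simple ideals correspond to those of $J$.

\begin{table}[ht]\centering\small
\caption{The simple Euclidean Jordan algebras, with their rank $r$ and Peirce constant $d$. The stratum $\Omega_\rho$ has dimension $\rho+\frac12d\rho(2r-\rho-1)$.}\label{t1}
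\medskip
\begin{tabular}{llll}
\hline
$J$&$r$&$d$&$\co(J)$\\ \hline
$\mathrm{Sym}_r(\R)$&$r\ge1$&$1$&$\mathfrak{sp}(2r,\R)$\\
$\mathrm{Herm}_r(\mathbb C)$&$r\ge3$&$2$&$\mathfrak{su}(r,r)$\\
$\mathrm{Herm}_r(\mathbb H)$&$r\ge3$&$4$&$\mathfrak{so}^*(4r)$\\
spin factor of dimension $m\ge4$&$2$&$m-2$&$\mathfrak{so}(m,2)$\\
$\mathrm{Herm}_3(\mathbb O)$&$3$&$8$&$\mathfrak e_{7(-25)}$\\ \hline
\end{tabular}
\end{table}

Every $x\in J$ can be written as $\sum\lambda_ic_i$, where the $c_i$ are orthogonal primitive idempotents adding up to the unit. There is an orthogonal decomposition
$$
J=\bigoplus_i\R c_i\oplus\bigoplus_{i<j}J_{ij},\qquad c_l\circ b=\tfrac12(\delta_{li}+\delta_{lj})\,b\quad\text{for }b\in J_{ij}.
$$
Here $J_{ij}\ne0$ exactly when $c_i$ and $c_j$ lie in the same simple ideal. The rank of $x$ is the number of non-zero $\lambda_i$.

For simple $J$, the elements $x\ge0$ of rank $\rho$ form a submanifold $\Omega_\rho$ with tangent space $\im L_x$ at $x$. In general, a {\it stratum} is a product of such manifolds over the simple ideals. We give each stratum the Riemannian metric with kinetic energy
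\begin{equation}\label{cone}
\langle x,p^2\rangle=\langle L_xp,p\rangle,\qquad p\in J/\ker L_x .
\end{equation}

Finally, let $\cP(a,b)=L_aL_b+L_bL_a-L_{a\circ b}$ and $\cP(a)=\cP(a,a)$. The differential of $x\mapsto x^{-1}$ is $-\cP(x)^{-1}$, and
\begin{equation}\label{ids}
\cP(a,a^2)=\cP(a)L_a,\qquad \cP(x)^{-1}L_x=L_{x^{-1}},\qquad [L_x,L_{x^{-2}}]=0 .
\end{equation}

\section{Potentials of natural Lie--Hamilton systems}

In this section and the next, $H_t$ is a tame natural system with $\dim\cH<\infty$. Tameness enters the structure theory only through the following result.

\begin{proposition}\label{quad}
For every $\varphi\in F$:
\begin{enumerate}
\item[i)] $\ad_T^3\varphi=0$;
\item[ii)] $K_\varphi=0$ if $|\nabla\varphi|$ is constant;
\item[iii)] $K_{\varphi\circ\varphi}\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The part of degree $m$ of $\ad_H^m\varphi$ is $\ad_T^m\varphi$, and degrees in $\cH$ are bounded. So $\ad_T^m\varphi=0$ for large $m$, and $\varphi$ is a polynomial along each geodesic.

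Under (T1), $\varphi$ is therefore a polynomial. If it has degree $l\ge1$ in $q$, then $\varphi\circ\varphi$ has degree $2l-2$. Since $F$ is finite-dimensional, $l\le2$, and the three claims follow.

For the other cases we need a growth bound. Take a basis $\varphi_i$ of $F$ and let $S=1+\sum|\varphi_i|^2$, with ordinary squares. Since $|\nabla\varphi_i|^2\in F$, we have $|\nabla\varphi_i|^2\le CS^{1/2}$, whence $|\nabla S|\le C'S^{3/4}$. Thus $S^{1/4}$ is Lipschitz, and
\begin{equation}\label{growth}
|\varphi(q)|\le C\bigl(1+\operatorname{dist}(q,q_0)\bigr)^e
\end{equation}
with $e=2$. If $|\nabla\varphi|$ is constant, this holds with $e=1$.

Under (T2), the restriction of $\varphi$ to a complete geodesic is a polynomial of degree at most $e$. A non-negative polynomial of degree at most two is convex. This proves the claims on a dense set, hence everywhere.

Under (T3), let $(q(s),p(s))$ be a complete trajectory of $H$ starting at $(q,p)$. Then $\varphi(q(s))=(e^{s\ad_H}\varphi)(q,p)$, the exponential being taken in $\cH$. The speed is at most $\sqrt{2(H-\inf V)}$. By (\ref{growth}) and density,
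$$
|e^{s\ad_H}\varphi|\le C\Bigl(1+\operatorname{dist}(q,q_0)+|s|\sqrt{2(H-\inf V)}\Bigr)^e
$$
on all of $T^*Q$. So $e^{s\ad_H}\varphi$ has degree at most $e$ for every $s$, and so does $\ad_H^{e+1}\varphi$. This gives i) and ii). For $\psi=\varphi\circ\varphi\ge0$, the function $e^{s\ad_H}\psi$ is non-negative of degree at most two. Its quadratic part $\frac12s^2K_\psi+O(s^3)$ is then non-negative, which gives iii).
\end{proof}

\begin{example}\label{wild}
The proposition fails without tameness. On $\{(x,y,z)\in\R^3:|z|<1\}$ consider
$$H_t=\tfrac12(p_x^2+p_y^2+p_z^2)+zp_xp_y+xz+a(t)y .$$
This is a natural system. It is a Lie system, since $H_t$ is a quadratic polynomial in the canonical coordinates $x+p_xp_y$, $y+\frac12p_x^2$, $z$, $p_x$, $p_y$, $p_z$. For non-constant $a(t)$ we have $y\in F$, but $\ad_T^3y=-p_x^2p_y\neq0$.
\end{example}

The next lemma is purely algebraic. We shall apply it twice, with different functions $h$.

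\begin{lemma}\label{alg}
Let $E\subset C^\infty(Q)$ be a finite-dimensional space closed under $\circ$. Let $h\in C^\infty(T^*Q)$ satisfy $\{h,\varphi\}=P_\varphi$ and $\ad_h^3\varphi=0$ for all $\varphi\in E$. Write $\varphi^h=\ad_h^2\varphi$ and $D_{\varphi,\psi}=\{P_\varphi,P_\psi\}$. Then
\begin{equation}\label{rel}
\begin{gathered}
\{\varphi^h,\psi\}=2P_{\varphi\circ\psi}-D_{\varphi,\psi},\qquad \{P_\varphi,\psi^h\}=-2(\varphi\circ\psi)^h,\\
\{\varphi^h,\psi^h\}=0,\qquad \{h,D_{\varphi,\psi}\}=0,\qquad D_{\varphi^2,\varphi}=0 .
\end{gathered}
\end{equation}
Moreover, $E$ is a Jordan algebra and $\fg=E+P_E+D_{E,E}+E^h$ is a Lie algebra, where $D_{E,E}$ denotes the linear span. If $E$ is Euclidean, then $\fg\simeq\co(E)$.
\end{lemma}

\begin{proof}
Let $\chi=\varphi\circ\psi$. Applying $\ad_h$ once and three times to $\{P_\varphi,\psi\}=2\chi$ gives the first and third identities. Applying it twice gives $\alpha+2\beta=2\chi^h$, where $\alpha=\{P_\varphi,\psi^h\}$ and $\beta=\{\varphi^h,P_\psi\}$. Exchanging $\varphi$ and $\psi$ gives $-\beta-2\alpha=2\chi^h$. Hence $\alpha=-\beta=-2\chi^h$, which proves the second and fourth identities. By these and the Jacobi identity,
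$$
2D_{\varphi^2,\varphi}=\{\{\varphi^h,\varphi\},P_\varphi\}=2\{(\varphi^2)^h,\varphi\}-2\{\varphi^h,\varphi^2\}=-4D_{\varphi^2,\varphi},
$$
which proves the fifth.

The element $D_{\varphi,\psi}$ acts on $E$ as $4[L_\varphi,L_\psi]$, so $E$ is a Jordan algebra. Since $D_{\varphi,\psi}$ commutes with $h$, it also preserves $P_E$, $E^h$ and $D_{E,E}$. Together with (\ref{rel}), this shows that $\fg$ is a Lie algebra.

Let $E$ be Euclidean with unit $R$. The spaces $E$, $P_E+D_{E,E}$ and $E^h$ are eigenspaces of $\ad_{P_R}$ with eigenvalues $2$, $0$ and $-2$. The maps $\varphi\mapsto P_\varphi$ and $\varphi\mapsto\varphi^h$ are injective, as one sees by taking brackets with $R$. Let $\mathfrak z$ consist of the elements of $P_E+D_{E,E}$ that commute with $E$. Taking the bracket with $R$ shows that $\mathfrak z\subset D_{E,E}$. So $\mathfrak z$ commutes with $h$ and is central. Up to normalisation, the brackets of $\fg/\mathfrak z$ are those defining $\co(E)$. By (\ref{rel}), $\fg$ is perfect. A perfect central extension of a semisimple Lie algebra is trivial, so $\mathfrak z=0$.
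\end{proof}

\begin{proposition}\label{wed}
The algebra $(F,\circ)$ is a Jordan algebra with radical $A=\{\varphi\in F:K_\varphi=0\}$. We have $F=J\oplus A$ for a Euclidean subalgebra $J$.
\end{proposition}

\begin{proof}
By Proposition \ref{quad}, Lemma \ref{alg} applies with $h=T$ and $E=F$. The identity $\{P_\varphi,K_\psi\}=-2K_{\varphi\circ\psi}$ shows that $A$ is an ideal. For $y\in A$, the function $y^2$ is constant, so $y^3=0$.

Conversely, let $\varphi$ be nilpotent and let $m\geq1$ be the least integer with $\varphi^m$ constant. Then $\varphi^j=0$ for $j>m$. If $m\ge3$, we would have $\frac12|\nabla\varphi^{m-1}|^2=\varphi^{2m-2}=0$, against the choice of $m$. So $\varphi^2$ is constant, and $\varphi\in A$ by Proposition \ref{quad} ii). Hence $A$ is the radical.

Let $J$ be a complementary subalgebra. If $\varphi_i\in J$ and $\sum\varphi_i^2=0$, then all $\nabla\varphi_i$ vanish, and $\varphi_i\in J\cap A=0$.
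\end{proof}

\section{Lie--Hamilton algebras}

We first describe the non-linear part of the normal form.

\begin{definition}\label{datum}
A {\it Jordan datum} on a Riemannian manifold $N$ is a triple $(J,f,H_0)$ with the following properties.
\begin{enumerate}
\item[i)] $J\subset C^\infty(N)$ is a Euclidean Jordan algebra under $\circ$, possibly zero, with unit $R$.
\item[ii)] Each of $f$ and $H_0$ is a quadratic form in $p$ plus a function on $N$, and the two quadratic forms add up to the kinetic energy.
\item[iii)] $\{H_0,J\}=0$, $\{H_0,f\}=0$, $\ad_f^3J=0$ and $\ad_f^2R=2f$.
\end{enumerate}
\end{definition}

By Lemma \ref{alg} with $h=f$, the function $f$ and the space $J$ generate a copy of $\co(J)$. This algebra commutes with $H_0$.

\begin{example}
Let $J=\R R$ and write $R=\frac12r^2$, with an ordinary square. Where $r>0$ we have $|\nabla r|=1$, so $r$ is a normal coordinate to a level set $\Sigma$. The conditions say that $f=\frac12p_r^2+G/r^2$, where $G$ and $H_0$ are commuting functions on $T^*\Sigma$. If $\Sigma$ is a point, $f$ is the Milne--Pinney Hamiltonian.
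\end{example}

\begin{theorem}\label{main}
Let $H_t$ be a tame natural Lie--Hamilton system on $Q$, and let $F=J\oplus A$ be as in Proposition \ref{wed}, with $\dim A=k+1$.

\noindent 1) We have
$$\cH=\fg+\R H_0+\fh,$$
where $\fg\simeq\co(J)$, the function $H_0$ commutes with $\fg$, and $\fh=A+P_A$ is a Heisenberg ideal of dimension $2k+1$.

\noindent 2) Every point has a neighbourhood isometric to a product $Y\times N$, with $Y\subset\R^k$ open, on which
\begin{equation}\label{nf}
H_t=\tfrac12|p_y|^2+w_t(y)+\bar f+\bar H_0+a(t).
\end{equation}
Here $w_t$ is a polynomial of degree at most two, $(\bar J,\bar f,\bar H_0)$ is a Jordan datum on $N$ with $\bar J$ a quotient of $J$, and $a(t)\in\bar J$.

Conversely, every Hamiltonian of the form (\ref{nf}) defines a Lie--Hamilton system.
\end{theorem}

\begin{proof}
{\it Step 1: decomposition of $H$.} If $J=0$, put $R=f=0$ and $H_0=H$, and go to Step 2. Otherwise let $R$ be the unit of $J$ and $\Theta=\ad_{P_R}$. We call the eigenvalues of $\Theta$ {\it weights}. On $F$ we have $\Theta=2L_R$, so $F=F_0\oplus F_1\oplus F_2$ by weight. Since $F/A\simeq J$ has weight two,
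\begin{equation}\label{low}
J\subset F_2,\qquad F_0+F_1\subset A .
\end{equation}

We use (\ref{rel}) with $h=T$. We have $\Theta T=-K_R$ and $\Theta K_R=-2K_R$. Thus $T=\frac12K_R+T_0$, where the summands have weights $-2$ and $0$. Polarising $D_{\varphi^2,\varphi}=0$ gives
$$D_{\varphi\circ\psi,\chi}+D_{\psi\circ\chi,\varphi}+D_{\chi\circ\varphi,\psi}=0.$$
Taking $\psi=\chi=R$ and $\varphi\in F_2$, we get $D_{R,\varphi}=0$. Hence
\begin{equation}\label{T0}
\{\tfrac12K_R,\varphi\}=P_\varphi,\qquad \{T_0,\varphi\}=0\qquad\text{for }\varphi\in F_2 .
\end{equation}

The operator $\Theta$ preserves homogeneous degrees in $p$, and $\Theta(\Theta+2)T=0$. So $\Theta(\Theta+2)H\in F$. The decomposition of $H$ into generalised eigenvectors of $\Theta$ in $\cH$ therefore reads
$$
H=f+H_0+\varphi_1+\varphi_2,\qquad f=\tfrac12K_R+U,\qquad H_0=T_0+W,
$$
with $\varphi_j\in F_j$ and $U,W\in C^\infty(Q)$. The function $(\Theta+2)f$ lies in $F$ and has generalised weight $-2$, so it vanishes. By (\ref{T0}), $\{f,R\}=P_R$. Thus $R,P_R,f$ span a copy of $\mathfrak{sl}(2)$, and $\cH$ is a finite-dimensional module over it. In particular, $\Theta$ is diagonalisable.

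By (\ref{T0}), $H_0$ commutes with $J$. It is then a highest weight vector of weight zero, so $\{f,H_0\}=0$. Each $\varphi\in J$ is a highest weight vector of weight two, so $\ad_f^3\varphi=0$. Also $\ad_f^2R=\{f,P_R\}=2f$. Hence $(J,f,H_0)$ is a Jordan datum on $Q$. Let $\fg\subset\cH$ be the copy of $\co(J)$ generated by $f$ and $J$.

{\it Step 2: the Heisenberg ideal.} The gradients of the elements of $A$ are parallel, so $\fh$ is a Heisenberg algebra. It is normalised by $F$, because $A$ is an ideal of $F$. To see that $H$ normalises it, we must show that
$$\{H,P_y\}=-g(\nabla y,\nabla V)\in F$$
lies in $A$ for each $y\in A$. This is clear if $J=0$. Otherwise we may assume that $y$ has weight $j\in\{0,1,2\}$. Modulo $A$, the function above equals $\ad_{f+H_0}^2y$, whose components have weights $j-4$, $j-2$ and $j$. A component of weight two can only arise for $j=2$. It is then $\ad_{H_0}^2y$, which vanishes by (\ref{T0}). The claim follows from (\ref{low}).

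So $\fh$ is an ideal. The space $\fg+\R H_0+\fh$ is a subalgebra of $\cH$ containing $H$ and $F$, which proves 1).

{\it Step 3: splitting.} Choose $y_1,\dots,y_k\in A$ with orthonormal gradients. These parallel fields split $Q$ locally as a Riemannian product $Y\times N$, with coordinates $y_i$ on $Y$. Since $\fh$ is an ideal, the derivatives of any $X\in\cH$ with respect to $y$ and $p_y$ are affine functions of $(y,p_y)$ with constant coefficients. Therefore $X$ is a polynomial of degree at most two in $(y,p_y)$ plus a function $\bar X$ on $T^*N$. The latter is unique up to a constant.

The map $X\mapsto\bar X$ is a homomorphism modulo constants. As $\fg$ is semisimple, Whitehead's lemma lets us choose the constants so that it is a true homomorphism on $\fg$. The brackets of $\bar H_0$ with $\bar\fg$ are constants, and they vanish because $\bar\fg$ is perfect. The quadratic parts of $\bar f$ and $\bar H_0$ add up to the kinetic energy of $N$. Hence, for $\varphi,\psi\in J$,
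$$
\{\bar f,\bar\varphi\}=P_{\bar\varphi},\qquad 2\bar\varphi\circ\bar\psi=\{\{\bar f,\bar\varphi\},\bar\psi\}=2\,\overline{\varphi\circ\psi}.
$$
Thus $\bar J$ is a quotient of $J$, and $(\bar J,\bar f,\bar H_0)$ is a Jordan datum. Since $H_t-f-H_0\in J\oplus A$, we obtain (\ref{nf}).

Conversely, the Hamiltonians (\ref{nf}) lie in the sum of $\co(\bar J)$, $\R\bar H_0$ and the polynomials of degree at most two in $(y,p_y)$. This sum is a finite-dimensional Lie algebra.
\end{proof}

In particular, the Levi factor of $\cH$ is a sum of Lie algebras from Table \ref{t1}. No compact simple Lie algebra occurs in it, nor does $\mathfrak{sl}(m,\R)$ for $m\ge3$.

\section{Local classification of transitive systems}

The building blocks of the classification are listed in Table \ref{t2}.

\begin{table}[ht]\centering\small
\caption{The building blocks of transitive natural Lie--Hamilton systems. Here $J$ is an algebra of rank $r$ from Table \ref{t1}, $a(t)\in J$, $\gamma\in\R$ and $\deg w_t\le2$. The last column refers to generic coefficients.}\label{t2}
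\medskip
\begin{tabular}{llll}
\hline
\#&Configuration space&Hamiltonian&Lie--Hamilton algebra\\ \hline\\[-2ex]
L$_k$&$\R^k$&$\frac12|p_y|^2+w_t(y)$&$\mathfrak{sp}(2k,\R)\ltimes\fh_{2k+1}$\\[1ex]
M$_{J,\gamma}$&$\Omega_r\subset J$&$\langle x,p^2\rangle+\gamma\tr x^{-1}+\langle a(t),x\rangle$&$\co(J)\oplus\R$\\[1ex]
B$_{J,\rho}$&$\Omega_\rho\subset J$, $1\le\rho<r$&$\langle x,p^2\rangle+\langle a(t),x\rangle$&$\co(J)\oplus\R$\\[0.5ex] \hline
\end{tabular}
\end{table}

\subsection{The models}

\begin{proposition}\label{models}
The systems of Table \ref{t2} are Lie--Hamilton systems. They are transitive, with the stated algebras, when the values of $w_t$, respectively $a(t)$, affinely span all the allowed values. The system ${\rm M}_{J,\gamma}$ is tame if $\gamma>0$ and $a(t_0)=0$.
\end{proposition}

\begin{proof}
The case L$_k$ is clear. In the other cases, (\ref{cone}) shows that the functions $\langle a,x\rangle$ multiply under $\circ$ as the elements $a\in J$ do. Let $f=\langle x,p^2\rangle+\gamma\tr x^{-1}$, with the second term omitted if $\rho<r$. Its Hamilton equations on $T^*J$ are
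$$\dot x=2x\circ p,\qquad \dot p=-p^2+\gamma x^{-2}.$$
They preserve $\Omega_\rho$, and their solutions project to the trajectories on $T^*\Omega_\rho$. They give
$$\ddot x=2\cP(p)x+2\gamma x^{-1},\qquad \tr\ddot x=2f.$$
By (\ref{ids}),
$$
\frac{d}{dt}\bigl(\cP(p)x\bigr)=2\gamma\cP(p,x^{-2})x=2\gamma\,p\circ x^{-1},\qquad \frac d{dt}x^{-1}=-2p\circ x^{-1}.
$$
So $\dddot x=0$, and $(J,f,0)$ is a Jordan datum. The Hamiltonian vector fields of $J$ and $P_J$ already span every tangent space.

If $\gamma>0$, then $x(t)$ is a polynomial, while $\gamma\tr x^{-1}$ and $\langle x,p^2\rangle$ are bounded by the conserved value of $f$. Trajectories therefore stay in compact sets for bounded times, and (T3) holds.
\end{proof}

Thus every Lie algebra of Table \ref{t1} occurs for a tame system. For $J=\R$, the substitution $x=q^2/2$ turns M$_{J,\gamma}$ into the Milne--Pinney equation $\ddot q=-a(t)q+4\gamma/q^3$. For general $J$ and $\sigma^2=-\gamma$, the identities (\ref{ids}) show that $z=p+\sigma x^{-1}$ solves the Riccati equation
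$$\dot z=-z^2-a(t).$$
So M$_{J,\gamma}$ is one complex Riccati equation if $\gamma>0$, and a pair of real ones if $\gamma<0$. If $\gamma=0$, it is a real Riccati equation followed by a linear equation. For $J=\R$ these are the classes P$_2$, I$_4$ and I$_5$ of \cite{BBHLS}.

\subsection{Completeness of the list}

Given a Jordan datum on $N$, define $x:N\to J$ by $\langle x(q),a\rangle=a(q)$ for $a\in J$.

\begin{lemma}\label{subm}
Near every point of an open dense subset of $N$, the map $x$ is a Riemannian submersion onto an open subset of a stratum.
\end{lemma}

\begin{proof}
We have $\langle x,a^2\rangle=\frac12|\nabla a|^2\ge0$, so $x\ge0$ by self-duality. The rank of $x$ in each simple ideal is lower semicontinuous, hence locally constant on an open dense set. There $x$ takes values locally in one stratum. The identity $g(\nabla a,\nabla b)=2\langle L_xa,b\rangle$ shows that $dx$ has image $\im L_x$ and maps the cometric of $N$ to that defined by (\ref{cone}).
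\end{proof}

\begin{theorem}\label{class}
Let $H_t$ be a transitive tame natural Lie--Hamilton system on $Q$. Near every point of an open dense subset of $Q$, an isometry transforms it into a product of systems from Table \ref{t2}, up to adding a function of $t$ to the Hamiltonian.
\end{theorem}

\begin{proof}
We start from (\ref{nf}), drop the bars, and work on $N$ near a point given by Lemma \ref{subm}. By transitivity, a function that commutes with $\cH$ is constant. This applies to $H_0$, so $f=T+U$ with $U\in C^\infty(N)$. Define $J$-valued functions $\kappa$ on $T^*N$ and $u$ on $N$ by
$$
a^f=K_a+2\langle u,a\rangle,\qquad K_a=\langle\kappa,a\rangle\qquad(a\in J).
$$
From $R^f=2f$ we get $\tr\kappa=2T$ and $\tr u=U$. Since $N$ is totally geodesic in $Q$, Proposition \ref{quad} iii) gives $\kappa\ge0$.

{\it Step 1: the quadratic Casimir.} Let $B$ be minus the Killing form of $\fg\simeq\co(J)$. The elements of $P_J$ act on $\fg$ with real eigenvalues, and those of $D_{J,J}$ act compactly. So $B$ is negative definite on $P_J$ and positive definite on $D_{J,J}$. By invariance and (\ref{rel}), these two spaces are orthogonal and
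$$-B(P_a,P_b)=B(a,b^f)=B(a\circ b,R^f).$$
This is an inner product on $J$ for which all $L_a$ are symmetric. After rescaling $B$ on each simple ideal, it equals $\langle a,b\rangle$.

Take orthonormal bases $a_i$ of $J$ and $D_j$ of $D_{J,J}$. The Casimir function $2\sum a_ia_i^f-\sum P_{a_i}^2+\sum D_j^2$, formed with ordinary products, commutes with $\cH$. It is therefore constant, and its quadratic part vanishes:
\begin{equation}\label{cas}
2\langle x,\kappa\rangle-\sum_iP_{a_i}^2+\sum_jD_j^2=0 .
\end{equation}

{\it Step 2: $x$ is a local isometry.} Consider a geodesic whose initial velocity lies in $\ker dx$. At its initial covector $p$, all $P_a$ vanish, so $\langle x,\kappa\rangle\le0$ by (\ref{cas}). The image of the geodesic is a curve in a stratum with zero initial velocity. Its initial acceleration $\kappa$ is therefore tangent to the stratum, that is, $\kappa\in\im L_x$.

Write $x=\sum\lambda_ic_i$ and let $c$ be the sum of the $c_i$ with $\lambda_i>0$. Then $R-c\in\ker L_x$, so $\langle c,\kappa\rangle=\tr\kappa$. Also $x-\varepsilon c\ge0$ for some $\varepsilon>0$. Since $\kappa\ge0$,
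$$0\ge\langle x,\kappa\rangle\ge\varepsilon\tr\kappa=\varepsilon|p|^2.$$
Hence $p=0$ and $dx$ is injective. By Lemma \ref{subm}, $x$ is a local isometry onto a stratum. The stratum is the Riemannian product of strata of the simple ideals.

{\it Step 3: the potential.} By (\ref{rel}), the derivatives of $x$ and $u$ along $\frac12\nabla a$ are $L_ax$ and $-L_au$. Taking brackets, we obtain for each $Z\in L_J+[L_J,L_J]$ a vector field along which these derivatives are $Zx$ and $-Z^*u$. As $dx$ is injective, at every point
\begin{equation}\label{iso}
Zx=0\quad\Longrightarrow\quad Z^*u=0 .
\end{equation}

Fix a point and write $x=\sum\lambda_ic_i$. For $b\in J_{ij}$ let
$$Z=(\lambda_j-\lambda_i)L_b-2(\lambda_i+\lambda_j)[L_{c_i},L_b].$$
The operators $Z$ and $Z^*$ annihilate $c_l$ for $l\ne i,j$, and
$$
Zc_i=\lambda_jb,\qquad Zc_j=-\lambda_ib,\qquad Z^*c_i=-\lambda_ib,\qquad Z^*c_j=\lambda_jb .
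$$
So $Zx=0$, and therefore $Z^*u=0$. Pairing this with $c_i$ and $c_j$ gives $\langle u,b\rangle=0$, unless $\lambda_i=\lambda_j=0$. In that case $L_bx=0$, and (\ref{iso}) again gives $\langle u,b\rangle=0$. Hence $u=\sum\mu_ic_i$.

The equation $Z^*u=0$ now says that $\lambda_i\mu_i=\lambda_j\mu_j$ whenever $c_i$ and $c_j$ lie in the same simple ideal. If $\lambda_i=0$, then (\ref{iso}) applied to $L_{c_i}$ gives $\mu_i=0$. Consequently, in each simple ideal $J_s$ there are two possibilities. If the component $x_s$ is not invertible, then $u_s=0$. If it is invertible, then $u_s=\gamma_sx_s^{-1}$ for a scalar $\gamma_s$. This scalar is constant, since $\langle x_s,u_s\rangle$ has zero derivative along every $\nabla a$ and these fields span $TN$.

Thus $U=\sum_s\gamma_s\tr x_s^{-1}$, summed over the ideals in which $x_s$ is invertible. So (\ref{nf}) is a product of systems from Table \ref{t2}.
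\end{proof}

\section{Application to Newton equations}

In Euclidean space we can list all the systems, transitive or not, with no assumption on the potential.

\begin{theorem}\label{newton}
Suppose that the equations $\ddot q=-\nabla V_t(q)$ on a connected open subset of $\R^n$ form a Lie system. Near every point there are Cartesian coordinates $q=(y,x_1,\dots,x_s,z)$, split into possibly empty blocks, in which
\begin{equation}\label{flat}
V_t=w_t(y)+\sum_{i=1}^s\bigl(U_i(x_i)+a_i(t)|x_i|^2\bigr)+W(z).
\end{equation}
Here $\deg w_t\le2$, each $U_i$ satisfies $x_i\cdot\nabla U_i=-2U_i$, and $W$ is arbitrary. Conversely, every potential (\ref{flat}) defines a Lie--Hamilton system.
\end{theorem}

\begin{proof}
The converse holds because the blocks commute and each block $x_i$ generates at most a copy of $\mathfrak{sl}(2)$.

For the direct statement, Theorem \ref{main} reduces us to a Jordan datum on a Euclidean domain, with $J$ consisting of polynomials of degree at most two. The equation $R\circ R=R$ gives $R=\frac12|x|^2$ in suitable Cartesian coordinates $(x,z)$. The elements of $J$ have weight two, so they are quadratic forms $\frac12x\cdot ax$. We identify them with the symmetric matrices $a$. We also have
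$$f=\tfrac12|p_x|^2+U,\qquad H_0=\tfrac12|p_z|^2+W,\qquad x\cdot\nabla U=-2U.$$
The relation $\{f,H_0\}=0$ shows that, on a product of balls, $U=U(x)$ and $W=W(z)$.

The equation $\ad_f^3(\frac12x\cdot ax)=0$ reads $2a\nabla U=-\nabla(ax\cdot\nabla U)$. So $a\nabla U$ is a gradient, and $a$ commutes with $\Hess U$. Differentiating, we see that each $a\in J$ may be moved from any argument of the symmetric tensor $d^3U$ to any other. Hence, for $a,b\in J$,
$$
d^3U(abv,v',v'')=d^3U(v,av',bv'')=d^3U(bav,v',v'').
$$

Let $M=\{v:\partial_vU\equiv0\}$. Each $\partial_vU$ is homogeneous of degree $-3$, so it vanishes if it is affine. The last display therefore shows that every commutator $[a,b]$ takes values in $M$. Moreover, $M$ is the common kernel of the matrices $\Hess U$, so $M$ and $M^\perp$ are invariant under $J$. Thus the elements of $J$ commute on $M^\perp$.

Let $x_1,\dots,x_s$ be coordinates on the distinct joint eigenspaces of $J$ in $M^\perp$. Since $\Hess U$ commutes with $J$, the partial gradient $\nabla_iU$ depends locally only on $x_i$. Then $U=\sum U_i$, where $U_i=-\frac12x_i\cdot\nabla_iU$ is homogeneous of degree $-2$. Adding the coordinates of $M$ to the block $y$ gives (\ref{flat}).
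\end{proof}

So a Newtonian system with a superposition rule is a direct sum of a linear system, conformal systems in isotropic $t$-dependent traps, and an autonomous system. The Calogero model with a $t$-dependent frequency is of this form. The Kepler problem with a non-constant coupling is not. If $V_t$ is a polynomial, all the $U_i$ vanish, and the non-linear part is decoupled from the $t$-dependent part.

\section{Application to curved spaces}

Call a natural system {\it trivial} if every $V_t-V$ is constant on $Q$, so that its equations of motion are autonomous.

\begin{corollary}\label{nogo}
Let $H_t$ be a tame natural Lie--Hamilton system on $Q$.
\begin{enumerate}
\item[i)] If $Q$ is compact, or if $\Ric=\lambda g$ for a constant $\lambda\ne0$, the system is trivial.
\item[ii)] If $Q$ is complete, the Levi factor of $\cH$ has no ideal $\mathfrak e_{7(-25)}$.
\end{enumerate}
\end{corollary}

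\begin{proof}
i) If $Q$ is compact, each element of $F$ is a bounded polynomial along every geodesic, and so it is constant.

Let $\Ric=\lambda g$ with $\lambda\neq0$. A parallel vector field is annihilated by $\Ric$, so $A$ consists of constants. Suppose that $J\ne0$, and regard $h=\Hess R$ as an endomorphism field. The identities $\{P_R,T\}=-K_R$ and $\{P_R,K_R\}=-2K_R$ give
$$\mathcal L_{\nabla R}h=2h^2-2h.$$
Bochner's formula and $|\nabla R|^2=2R$ then yield
$$2\lambda R=\Ric(\nabla R,\nabla R)=3\tr(h-h^2).$$
Follow the flow of $\nabla R$ for a time $s$, starting from a point where $R=R_0>0$ and $h$ has eigenvalues $h_i$. With $\tau=e^{2s}$, we have $R=R_0\tau$, and the eigenvalues become $h_i/(h_i+(1-h_i)\tau)$. Hence
$$2\lambda R_0=3\sum_i\frac{h_i(1-h_i)}{(h_i+(1-h_i)\tau)^2}$$
for $\tau$ near $1$. The right-hand side is a rational function of $\tau$ that vanishes at infinity, a contradiction. So $F$ consists of constants.

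ii) The function $\sqrt{2R}$ has a unit gradient where it is positive. By completeness, descending along this gradient leads to a zero $q_0$ of $R$. For $a\in J$ and large $C$, the functions $CR\pm a$ are squares in $J$, hence non-negative. So $a$ and $da$ vanish at $q_0$. It follows that $a\mapsto\Hess_{q_0}a$ is a homomorphism into a Jordan algebra of symmetric matrices. It is injective by Proposition \ref{quad} i). The algebra $\mathrm{Herm}_3(\mathbb O)$ has no such embedding \cite{Ja}.
\end{proof}

For example, on spheres and hyperbolic spaces of dimension at least two, neither the oscillator with a non-constant squared frequency nor the Kepler--Coulomb system with a non-constant coupling is a Lie system. Indeed, the oscillator on a hemisphere satisfies (T3) and the other systems satisfy (T2). By Corollary \ref{nogo}, no other non-autonomous choice of potential on these spaces gives a tame Lie system. This shows why a wider framework such as that of \cite{CHL} is needed there.

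\section{Discussion and open problems}

We have shown that a tame natural system with a superposition rule has the local form (\ref{nf}), and we have determined the structure of its Lie--Hamilton algebra. The list of systems is explicit in two cases: for transitive systems on arbitrary manifolds, and for all systems in Euclidean space.

Three questions remain. First, an intransitive Jordan datum is generically a Riemannian submersion over a stratum, by Lemma \ref{subm}. We have described the fibres only when $J=\R$, where they carry an arbitrary commuting pair of quadratic Hamiltonians. Their classification in higher rank is open. Second, we have not treated magnetic fields or $t$-dependent metrics. Third, Example \ref{wild} shows that systems which are not tame can violate Proposition \ref{quad}. That example becomes linear after a canonical transformation, and we do not know whether other Levi factors can arise without tameness.

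\end{document}
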